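\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Aa}{{\bf A}}
\newcommand{\LL}{{\bf L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Td}{{\rm Td}}
\newcommand{\Hod}{{\rm Hod}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Mb}{\overline{M}}

\begin{document}

\title[Hodge and Chern numbers]{Hodge and Chern numbers on the moduli space of stable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

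\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$ with ample canonical bundle $K_X$. It defines a point of the Koll\'ar--Shepherd-Barron--Alexeev moduli space $\Mb_n$ of stable varieties ([K2]). Two collections of numbers are known to depend only on the connected component of $\Mb_n$ that contains this point. The first consists of the values of the Hilbert polynomial
\begin{equation}\label{hilb}
P_X(m)=\chi(X,K_X^{\otimes m})=\int_X e^{-mc_1(X)}\,\Td(T_X),
\end{equation}
which for $m\geq 2$ are the plurigenera. The second consists of the Hodge numbers $h^{0,q}(X)$; their invariance is a theorem of Koll\'ar and Kov\'acs ([KK], [K1]). For $n\leq 2$, these numbers determine all the Hodge and Chern numbers of $X$. In higher dimensions they account for very few of them: there is one Chern number for each partition of $n$, and (\ref{hilb}) sees only $[n/2]+1$ linear combinations. Since different irreducible components of $\Mb_n$ can meet at singular varieties, it is not clear what happens to the others.

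Which linear combinations of Hodge and Chern numbers, then, are constant on the connected components of $\Mb_n$? This is the analogue for moduli of Hirzebruch's Problem 31 on topological invariance ([H1]), which was solved by Kotschick and Schreieder ([Kot], [KS]). We answer it in every dimension, both for equalities and for congruences. We show that the only such combinations, with coefficients in an arbitrary abelian group, are
\begin{equation}\label{answer}
\sum_{q=0}^{n}a_q\, h^{0,q}(X)+\sum_{m=2}^{[n/2]+1}b_m\,P_X(m).
\end{equation}
Any other combination takes different values on two smoothings of some stable variety with Gorenstein canonical singularities. For rational combinations of Chern numbers, one such variety in each dimension is enough. It follows, for example, that the signature is not an invariant in any even dimension $n\geq 4$, and that the only invariant combinations of Pontryagin numbers are the multiples of the $\hat A$-genus. Further consequences are given in \S \ref{conseq}.

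The problem of deciding which invariants of a smoothing depend only on the singular fiber was studied for isolated singularities by Wahl [W] and Looijenga [L]. In dimension $3$, the mechanism that changes the remaining Chern number $c_3$ is well known: the cone over the del Pezzo surface of degree $6$ deforms both to $(\PP^1)^3$ and to the flag variety of $\C^3$. Altmann [A1], [A2] explained this by the two Minkowski decompositions of a hexagon. The Betti numbers of many smoothings of toric Fano threefolds are computed in [KP] and [CHP]. We are not aware of an earlier answer to the question in any dimension $n\geq 4$, even with rational coefficients.

The strategy of twisting a local model over a base and computing Milnor numbers is that of Totaro [T], who used it to find the Chern numbers that are preserved by flops. Our local models are projective versions of Altmann's deformations; for such versions in general, see [IV] and [Pe]. To keep track of torsion, we use the theory of $c_1$-spherical cobordism of Conner, Floyd and Stong ([CF], [St]). We also treat arbitrary line bundles as virtual smooth hypersurfaces, as in [H2] and, with integral coefficients, in [Pa, \S 3].

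The proof has three steps. The Hilbert polynomial is a ring homomorphism on the complex cobordism ring. We first show that its kernel $J$ is generated by any sequence of elements $y_3,y_4,\ldots$ of $J$ with certain prescribed Milnor numbers. Next, we attach two equivariant smoothings of one toric variety to each of two identities between Minkowski sums of simplices. The first identity comes from triangulating a square; it is Altmann's hexagon, and it gives nothing in even dimensions. The second comes from triangulating a prism. After twisting over products of projective spaces, the two examples together produce the required Milnor numbers. The varieties obtained in this way are rational. In the last step, we pass to complete intersections in their products. These have ample canonical bundle, and we can prescribe their cobordism classes modulo any given integer.

\section{Preliminaries}\label{prelim}

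All varieties are over $\C$. Apart from the general stable varieties parametrized by $\Mb_n$, they are assumed to be irreducible.

\subsection{} Let $\LL=\oplus_{n\geq 0}\LL_n$ be the complex cobordism ring, graded by complex dimension ([St]). The group $\LL_n$ is free of finite rank and is generated by classes $[X]$ of smooth projective varieties. Its elements are determined by their Chern numbers. We write $s_n$ for the sum of the $n$-th powers of the Chern roots, and also for the corresponding Chern number, the {\sl Milnor number}. It vanishes on products of two classes of positive dimension. For $i\geq 1$, set
\begin{equation}\label{mu}
\mu_i=\gcd\left\{\tbinom{i+1}{j}\ :\ 1\leq j\leq i\right\}.
\end{equation}
Thus $\mu_i=p$ if $i+1$ is a power of the prime $p$, and $\mu_i=1$ otherwise.

For $y\in\LL_n$, we define
\begin{equation}\label{Ahat}
P_y(m)=\int_y e^{-mc_1}\,\Td=\int_y e^{(1/2-m)c_1}\,\hat A .
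\end{equation}
This is an integer-valued polynomial of degree at most $n$, and
\begin{equation}\label{sym}
P_y(1-m)=(-1)^nP_y(m).
\end{equation}
Let $J_n\subset \LL_n$ be the subgroup of classes with $P_y=0$. Since $P_{yy'}=P_yP_{y'}$, the sum $J=\oplus_nJ_n$ is an ideal. We have $J_0=J_1=J_2=0$, since in these dimensions $P_y$ determines all Chern numbers.

\subsection{} Let $\Hh_n$ be the ring of symmetric polynomials in $\Z[\xi,\eta]$, taken modulo terms of total degree $\geq n$. For a smooth projective variety $X$, put $\Hod(X)=\sum h^{p,q}(X)\,\xi^p\eta^q$. If $X$ has dimension $n$, we set
$$
\cl(X)=(\Hod(X),[X])\ \in\ V_n:=\Hh_n\oplus\LL_n .
$$
Every Hodge number of $X$ is obtained by applying a homomorphism $V_n\to\Z$ to $\cl(X)$. For $p+q>n$ this follows from Serre duality, and for $p+q=n$ from the cobordism invariance of $\chi(X,\Omega^p_X)$. By a {\sl combination of Hodge and Chern numbers} with values in an abelian group $G$, we mean a homomorphism $\phi:V_n\to G$; we write $\phi(X)$ for $\phi(\cl(X))$. This includes, for instance, the reduction of the signature modulo an integer. The subgroup of $V_n$ on which all the $h^{0,q}$ and the Hilbert polynomial vanish is
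$$
R_n=\xi\eta\,\Hh_n\oplus J_n .
$$

\subsection{}\label{smoothings} A {\sl smoothing} of a projective variety $X_0$ is a flat projective morphism $\X\to C$ to a smooth pointed curve $(C,0)$, with fiber $X_0$ over $0$ and with all other fibers smooth. We use the same word for any of the smooth fibers $X$. The element $\cl(X)$ does not depend on the fiber. It is unchanged if we shrink $C$ or pull back along a non-constant map of pointed curves. Hence finitely many smoothings can always be assumed to have the same base.

In a family of stable varieties, some reflexive power of the relative canonical sheaf is invertible and commutes with base change ([K2]). Therefore the Hilbert polynomial, computed from sufficiently divisible powers, is locally constant. Stable varieties have Du Bois singularities ([KK], [K1, Ch. 6]), so the numbers $h^q(\OO)$ are also locally constant ([DJ]). Consequently,
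\begin{equation}\label{known}
\cl(X)-\cl(X')\in R_n
\end{equation}
whenever the smooth varieties $X$ and $X'$ lie in the same connected component of $\Mb_n$.

Let us call a projective variety with Gorenstein canonical singularities and ample canonical bundle a {\sl Gorenstein canonical model}. Any smoothing of such a variety is a family of stable varieties near $0$, so (\ref{known}) applies to any two of its smoothings. We will prove the following converse.

\begin{thm}\label{main}
Let $n\geq 3$.

a) The group $R_n$ is generated by the differences $\cl(X)-\cl(X')$, where $X$ and $X'$ are two smoothings of the same Gorenstein canonical model of dimension $n$.

b) For each integer $N\geq 2$, there is a Gorenstein canonical model $X_0$ of dimension $n$ such that the differences $[X]-[X']$ of smoothings of $X_0$ generate a subgroup of $J_n$ of finite index prime to $N$.
\end{thm}

\begin{cor}\label{maincor}
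Let $n\geq 1$ and let $\phi:V_n\to G$ be a combination of Hodge and Chern numbers. The following are equivalent:

(i) $\phi$ is constant on the smooth members of each connected component of $\Mb_n$;

(ii) $\phi$ is constant on the smoothings of each Gorenstein canonical model of dimension $n$;

(iii) $\phi$ has the form (\ref{answer}), with $a_q$, $b_m$ in $G$.
\end{cor}

\begin{proof}
We have seen that (iii) implies (i) and that (i) implies (ii). Assume (ii). Then $\phi$ vanishes on $R_n$, by Theorem \ref{main} (a) if $n\geq 3$, and because $R_n=0$ if $n\leq 2$. By Lemma \ref{quotient} below, $V_n/R_n$ is a free abelian group with coordinates $h^{0,0},\ldots,h^{0,n-1}$ and $P(1),\ldots,P([n/2]+1)$. Since $P(1)=\sum_{q=0}^n(-1)^{n-q}h^{0,q}$, we can replace the coordinate $P(1)$ by $h^{0,n}$.
\end{proof}

\subsection{}\label{conseq} We record three consequences, all with rational coefficients.

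\subsubsection{} By (\ref{Ahat}), a combination of Chern numbers satisfies the conditions of Corollary \ref{maincor} exactly when it is a combination of the numbers $c_1^{n-2i}\hat A_i$, $0\leq i\leq n/2$. The classes $c_1,p_1,\ldots,p_{[n/2]}$ are algebraically independent in $\Q[c_1,\ldots,c_n]$. Hence, for even $n$, the invariant combinations of Pontryagin numbers are the multiples of the $\hat A$-genus. For $n\geq 4$ the signature is not such a multiple, since $\PP^4\times(\PP^2)^j$ and $(\PP^2)^{j+2}$ have signature $1$ and different $\hat A$-genera.

\subsubsection{} Goresky and MacPherson asked which characteristic numbers can be defined for singular varieties. In [T] the definition is required to be compatible with small resolutions. Suppose that we require compatibility with deformations instead. A combination of Chern numbers then extends to a function on projective varieties with Gorenstein canonical singularities, constant in flat projective families, if and only if it is a combination of the $c_1^{n-2i}\hat A_i$. Indeed, these numbers extend by means of $\chi(X_0,K_{X_0}^{\otimes m})$, and Corollary \ref{maincor} excludes all others.

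\subsubsection{} The plurigenera disappear from the list when the Gorenstein condition is dropped: {\sl for $n\geq 2$, a combination $\phi:V_n\to\Q$ is constant on the smoothings of each projective variety with rational singularities if and only if it is a combination of the $h^{0,q}$.}

The $h^{0,q}$ have this property by [Kov] and [DJ]. Conversely, such a $\phi$ has the form (\ref{answer}). The cone over the rational normal quartic curve has a rational singularity and is smoothed both by $\PP^2$ and by $\PP^1\times\PP^1$ ([Pi]). These surfaces have the same $h^{0,q}$, and their Hilbert polynomials differ by $\binom m2$. Set $k=[n/2]$. Taking products with smooth varieties, we obtain
$$
\sum_{m=2}^{k+1}b_m\tbinom m2P_y(m)=0\qquad\hbox{for all } y\in\LL_{n-2}.
$$
By Lemma \ref{quotient}, the polynomials $P_y$ span a space of dimension $k$. By (\ref{sym}), an element of this space that vanishes at $2,\ldots,k+1$ has $2k>n-2$ roots and is zero. Evaluation at these $k$ points is therefore bijective, and so all $b_m$ vanish.

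\section{Hilbert polynomials}\label{algebra}

\subsection{} Let $Y$ be a closed stably complex manifold and put $K=(\det T_Y)^{-1}$. Let $\partial_k[Y]$ be the class of a submanifold dual to $(K^{-1})^{\oplus k}$, and let $\Delta[Y]$ be the class of a submanifold dual to $K\oplus K^{-1}$. This defines homomorphisms $\partial_k:\LL_n\to\LL_{n-k}$ and $\Delta:\LL_n\to\LL_{n-2}$. The two submanifolds have canonical bundles $K^{1-k}$ and $K$ respectively. Hence
\begin{equation}\label{Pd}
P_{\partial_ky}(m)=\sum_{i=0}^k(-1)^i\tbinom ki P_y((1-k)m+i),
\end{equation}
\begin{equation}\label{PD}
P_{\Delta y}(m)=2P_y(m)-P_y(m-1)-P_y(m+1).
\end{equation}
In particular, $\partial_kJ\subset J$.

The kernel $W$ of $\Delta$ consists of the classes for which all Chern numbers divisible by $c_1^2$ vanish. We need the following results of Conner--Floyd [CF] and Stong [St, Ch. X]; see also [CLP, \S\S 4, 6].

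\begin{thm}\label{stong}
a) The homomorphism $\Delta:\LL_n\to\LL_{n-2}$ is surjective.

b) The group $W$ is a graded commutative ring for the product
$$
a*b=ab+2\,([\PP^1\times\PP^1]-[\PP^2])\cdot\partial_1a\cdot\partial_1b .
$$
It is a polynomial ring over $\Z$ on $x_1=[\PP^1]$ and on one generator $x_i$ of each dimension $i\geq 3$, with $s_i(x_i)=\mu_i\mu_{i-1}$.
\end{thm}

The formula for $a*b$ has two consequences. First, the Todd genus $y\mapsto P_y(0)$ is multiplicative for $*$. Second, for $i\geq 3$, the number $s_i$ vanishes on $*$-products of classes of positive dimension. Therefore {\sl any} elements $x_i\in W_i$ with $s_i(x_i)=\mu_i\mu_{i-1}$ can serve as the generators in (b).

\begin{lemma}\label{quotient}
Set $k=[n/2]$. The map $y\mapsto (P_y(1),\ldots,P_y(k+1))$ induces an isomorphism $\LL_n/J_n\simeq\Z^{k+1}$.
\end{lemma}

\begin{proof}
If these values vanish, then $P_y$ has $2k+2>n$ roots by (\ref{sym}), so $y\in J_n$.

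For $0\leq j\leq k$, put $\epsilon_j(y)=P_{\Delta^jy}(1)$. By (\ref{PD}) and (\ref{sym}), $\epsilon_j(y)$ is the sum of $(-1)^jP_y(j+1)$ and an integral combination of $P_y(1),\ldots,P_y(j)$. It therefore suffices to show that $(\epsilon_0,\ldots,\epsilon_k)$ is surjective. Given $j$, Theorem \ref{stong} (a) provides $y\in\LL_n$ such that $\Delta^jy$ is the $(n-2j)$-th $*$-power of $x_1$. This power lies in $W$ and has Todd genus $1$. Hence $\epsilon_j(y)=(-1)^n$ and $\epsilon_i(y)=0$ for $i>j$, which proves surjectivity.
\end{proof}

\subsection{} We can now recognize generators of $J$ by their Milnor numbers.

\begin{prop}\label{generate}
Suppose that for each $i\geq 3$ we are given $y_i\in J_i$ with $s_i(y_i)=\mu_i\mu_{i-1}$. Then the $y_i$ generate the ideal $J$.
\end{prop}

\begin{proof}
Set $J'=\LL_{>0}\cdot J$. By induction on $n$, it is enough to show that $J_n=\Z y_n+J'_n$ for $n\geq 3$. Notice that $s_n$ vanishes on $J'_n$, because $J_0=0$.

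Following Stong, let $\rho[Y]$ be the class of a submanifold of $Y\times\PP^1$ dual to $K^{-1}\boxtimes\OO(1)$. The first Chern class of this submanifold is pulled back from $\PP^1$, so $\rho$ maps $\LL_n$ to $W_n$. Let $a_{ij}\in\LL_{i+j-1}$ be the coefficients of the formal group law of complex cobordism. The cobordism Chern class of $\OO(1)$ on $\PP^1$ has square zero, and so
$$
\rho(y)=y+[\PP^1]\,\partial_1y+\sum_{k\geq 1}a_{k1}\,\partial_ky .
$$
Since $\partial_kJ\subset J$, this gives
\begin{equation}\label{rho}
\rho(y)\equiv y \pmod{J'}\qquad\hbox{for } y\in J .
\end{equation}
In particular, $x_i:=\rho(y_i)$ lies in $W\cap J$ and has Milnor number $\mu_i\mu_{i-1}$. We take these elements, together with $x_1$, as the generators of $W$.

Let $y\in J_n$, and write $\rho(y)$ as an integral combination of $*$-monomials in the generators. The coefficient of the $n$-th power of $x_1$ is the Todd genus of $\rho(y)$, which is zero. Every other monomial, except $x_n$, has the form $x_i*b$ with $3\leq i<n$. It lies in $J'$, since both $x_i$ and $\partial_1x_i$ lie in $J$. Hence $\rho(y)\in\Z x_n+J'$, and (\ref{rho}) gives $y\in\Z y_n+J'$.
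\end{proof}

\section{Minkowski sums and smoothings}\label{toric}

\subsection{} Let $r$ be $2$ or $3$. Let $\Lambda=\Z^r$, with standard basis $b_1,\ldots,b_r$. Let $M$ be the dual lattice and $T$ the torus with character group $M$. For a lattice polytope $Q\subset\Lambda_\R$ and $u\in M_\R$, let $h_Q(u)$ be the minimum of $u$ on $Q$, and let $Q^u$ be the face on which it is attained. Both $h_Q(u)$ and $Q^u$ are additive for Minkowski sums. We write $\Lambda(Q)$ for the group of lattice vectors parallel to $Q$.

We say that $Q$ is {\sl admissible} if each of its edges is parallel to a vector in $\{0,1\}^r$. Minkowski sums of admissible polytopes are admissible. Consider the box
$$
\square=\{u\in M_\R\ :\ |u(b_i)|\leq 2^i\ \hbox{ for } 1\leq i\leq r\},
$$
and for $u\in\square$ put $S(u)=\{i: |u(b_i)|=2^i\}$. We call $u\in\square$ a {\sl corner} for $Q$ if $\Lambda(Q^u)$ and the $b_i$, $i\in S(u)$, together span $\Lambda_\R$.

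\begin{lemma}\label{corner}
If $Q$ is admissible and $u$ is a corner for $Q$, then
$$
\Lambda=\Lambda(Q^u)\oplus\bigoplus_{i\in S(u)}\Z b_i .
$$
\end{lemma}

\begin{proof}
Put $d=\dim Q^u$ and $s=|S(u)|$, so that $d+s\geq r$. If $d=0$, then $s=r$. If $d=r$, then $u=0$ and $s=0$. The statement is clear in both cases.

Suppose $d=1$. Then $\Lambda(Q^u)$ is generated by a vector $v\in\{0,1\}^r$ with $u(v)=0$. A signed sum of distinct powers of $2$ is not zero, so $s\neq r$. Hence $s=r-1$. The coordinate of $v$ outside $S(u)$ is not zero, so it equals $1$, as required.

It remains to treat $d=2$, $r=3$. Then $s\geq 1$, and $u$ is a non-zero multiple of the cross product $\nu$ of two vectors in $\{0,1\}^3$. The entries of $\nu$ lie in $\{0,\pm1\}$. Thus all non-zero coordinates of $u$ have the same absolute value. It follows that $S(u)$ has a single element $i$, and that $\nu(b_i)=\pm1$. Since $\Lambda(Q^u)=\ker\nu$, this proves the statement.
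\end{proof}

For admissible $Q$, consider the polyhedron
$$
\hat Q=\{(u,j)\in\square\times\R\ :\ j\geq -h_Q(u)\}.
$$
The toric variety of its normal fan ([CLS, \S 7.1]) is
$$
Y(Q)={\rm Proj}\ \bigoplus_{m\geq 0}\ \bigoplus_{u\in m\square\cap M}w^{-h_Q(u)}\,\C[w]\cdot\chi^u .
$$
It is projective over the affine line with coordinate $w$, and the torus $T$ acts along the fibers. Over $w\neq 0$ it is the trivial bundle with fiber $(\PP^1)^r$.

The vertices of $\hat Q$ are the points $(u,-h_Q(u))$ with $u$ a corner. The cone of the fan at such a vertex is generated by the vectors
\begin{equation}\label{cone}
(v,1)\ \ \hbox{for the vertices $v$ of $Q^u$},\qquad (-{\rm sign}(u(b_i))\,b_i,\,0)\ \ \hbox{for } i\in S(u).
\end{equation}
By Lemma \ref{corner}, this cone with its lattice is the product of an orthant and the cone over the lattice polytope $Q^u$ placed at height $1$. Therefore $Y(Q)$ is Gorenstein, and hence canonical ([CLS, \S 11.4]). If $Q$ is a {\sl unimodular} simplex, that is, if its edges at a vertex form a basis of $\Lambda(Q)$, then $Y(Q)$ is smooth.

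\subsection{}\label{family} Suppose that
\begin{equation}\label{decomp}
Q=Q_1+\cdots+Q_k ,
\end{equation}
where the $Q_a$ are admissible unimodular simplices of any dimension. On $\PP^1\times\Aa^1$, with coordinates $(w,t)$, let $D_a$ be the divisor $w=at$. Put $D(u)=\sum_ah_{Q_a}(u)D_a$ and
$$
{\mathcal A}=\bigoplus_{m\geq 0}\ \bigoplus_{u\in m\square\cap M}\OO(D(u))\cdot\chi^u .
$$
This is a sheaf of graded algebras, since $D(u)+D(u')\leq D(u+u')$. It is of finite type by Gordan's lemma, because the cone over $\square$ is a finite union of rational polyhedral cones on which $D(u)$ is linear. Let $\F={\bf Proj}({\mathcal A})$.

\begin{prop}\label{smooth}
The morphism $t:\F\to\Aa^1$ is a $T$-equivariant smoothing of a projective variety $F_0$ of dimension $r+1$ with Gorenstein canonical singularities. The $T$-variety $F_0$ depends only on $Q$. The families given by two decompositions of $Q$ carry $T$-linearized relatively ample line bundles that agree on $F_0$.
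\end{prop}

\begin{proof}
Since ${\mathcal A}$ is a direct sum of line bundles, $\F$ is flat over $\PP^1\times\Aa^1$. Over $w\neq\infty$, the sheaf $\OO(D(u))$ is generated by $\prod_a(w-at)^{-h_{Q_a}(u)}$. For $t=0$ this becomes $w^{-h_Q(u)}$. Hence the restriction of ${\mathcal A}$ to $t=0$ depends only on $Q$, and $F_0$ is the union of $Y(Q)$ and $(\PP^1-\{0\})\times(\PP^1)^r$.

For $t\neq 0$, the points $at$ are distinct. Over a neighborhood of $w=at$, the fiber $F_t$ is equivariantly isomorphic to the part of $Y(Q_a)$ over a neighborhood of $w=0$. Away from these points it is a bundle with fiber $(\PP^1)^r$. Thus $F_t$ is smooth.

For the line bundles, take $\OO_\F(m)\otimes\OO_{\PP^1}(c)$ with $m$ sufficiently divisible and $c$ sufficiently large, using the same $m$ and $c$ for both decompositions.
\end{proof}

\subsection{} For a smooth projective $T$-variety $F$, consider the equivariant integral
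$$
\sigma_n(F)=\int_Fs_n(T_F)\ \in\ {\rm H}^*(BT,\Z)={\rm Sym}(M).
$$
It is a homogeneous polynomial of degree $n-\dim F$ with integral coefficients.

Let $\theta$ be an admissible unimodular simplex, and let $u$ be a corner for $\theta$ with $\dim\theta^u>0$. The vectors (\ref{cone}) form a basis of $\Lambda\oplus\Z$. Let $\alpha_0,\ldots,\alpha_r\in M$ be the restrictions to $\Lambda$ of the dual basis, and put
$$
\lambda_n(\theta,u)=\frac{\alpha_0^n+\cdots+\alpha_r^n}{\alpha_0\cdots\alpha_r}.
$$
In terms of the splitting in Lemma \ref{corner}, the $\alpha_j$ are of two kinds. Some are the linear parts of the barycentric coordinates of $\theta^u$, extended by zero on the $b_i$, $i\in S(u)$. The others are, up to sign, the coordinates along these $b_i$. In particular, each $\alpha_j$ is a primitive element of $M$. Moreover, $\lambda_n(\theta,u)$ depends only on $u$ and on the face $\theta^u$ up to translation. Let $\lambda_n(\theta)$ be the sum of the $\lambda_n(\theta,u)$ over the corners with $\dim\theta^u\geq 2$.

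\begin{prop}\label{localize}
Let $F$ and $F'$ be the smoothings of $F_0$ given by two decompositions $Q=\sum_aQ_a=\sum_bQ'_b$ as in (\ref{decomp}). Then
$$
\sigma_n(F)-\sigma_n(F')=\sum_a\lambda_n(Q_a)-\sum_b\lambda_n(Q'_b).
$$
\end{prop}

\begin{proof}
We apply the localization formula of [AB]. The points of $Y(Q_a)$ fixed by $T$ lie in the orbits whose face of $\hat Q_a$ projects to a point of $M_\R$. These faces are the vertical edges over the vertices of $\square$, and the vertices of $\hat Q_a$. Hence the fixed locus of $F$ consists of $2^r$ sections of $F\to\PP^1$, and of one isolated point for each $a$ and each corner $u$ for $Q_a$ with $\dim Q_a^u>0$. Such a point contributes $\lambda_n(Q_a,u)$.

Consider the section given by a vertex $u$ of $\square$. By Lemma \ref{corner}, each $Q_a^u$ is a point $v_a$, so each $h_{Q_a}$ is linear near $u$. The open set $\chi^u\neq 0$ of $F=F_t$ is therefore the relative spectrum over $\PP^1$ of
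$$
\bigoplus_{u'}\OO\Big(\sum_au'(v_a)\,[at]\Big)\cdot\chi^{u'},
$$
where $u'$ runs over the lattice points of the orthant spanned by $\square-u$. So the normal bundle of the section is a sum of $r$ line bundles, whose weights and degrees depend only on $u$ and on $\sum_av_a=Q^u$. The sections thus contribute equally to $F$ and to $F'$.

Finally, let $u$ be a corner for one of the summands at which the face is an edge. Then $|S(u)|=r-1$ and $u$ is also a corner for $Q$. By Lemma \ref{corner}, $Q^u$ is an edge. It is the sum of the $Q_a^u$, each of which is a point or a segment of lattice length $1$. The number of segments is the lattice length of $Q^u$, and the same is true for the second decomposition. Hence these contributions also cancel.
\end{proof}

\section{Milnor numbers}\label{milnor}

\subsection{} If $Q$, $Q'$ are polytopes with convex union, then
\begin{equation}\label{sallee}
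Q+Q'=(Q\cup Q')+(Q\cap Q')
\end{equation}
([Sa]). Indeed, $h_{Q\cup Q'}=\min(h_Q,h_{Q'})$. Also $h_{Q\cap Q'}=\max(h_Q,h_{Q'})$, because every segment from $Q$ to $Q'$ meets $Q\cap Q'$.

Denote the coordinates on $\Lambda_\R$ by $x,y$ when $r=2$, and by $x,y,z$ when $r=3$. Cutting the unit square along a diagonal and applying (\ref{sallee}), we obtain the two decompositions of a hexagon:
\begin{equation}\label{hex}
\{1\geq x\geq y\geq 0\}+\{1\geq y\geq x\geq 0\}=[0,b_1]+[0,b_2]+[0,b_1+b_2].
\end{equation}

For $r=3$, let $\tau_0$ be the triangle $\{1\geq x\geq y\geq 0,\ z=0\}$ and let $\Pi$ be the prism $\tau_0+[0,b_3]$. The triangles $\tau_1=\Pi\cap\{z=x\}$ and $\tau_2=\Pi\cap\{z=y\}$ cut $\Pi$ into the tetrahedra
\begin{gather*}
\theta_0=\{1\geq z\geq x\geq y\geq 0\},\qquad \theta_1=\{1\geq x\geq z\geq y\geq 0\},\\
\theta_2=\{1\geq x\geq y\geq z\geq 0\}.
\end{gather*}
The union $\theta_1\cup\theta_2=\Pi\cap\{z\leq x\}$ is convex. Two applications of (\ref{sallee}) give
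\begin{equation}\label{prism}
\theta_0+\theta_1+\theta_2=\tau_0+\tau_1+\tau_2+[0,b_3].
\end{equation}
Each summand in (\ref{hex}) and (\ref{prism}) is the convex hull of a chain in the ordered set $\{0,1\}^r$. It is therefore an admissible unimodular simplex. Let $\delta^{(2)}_n\in\Z[x,y]$ and $\delta^{(3)}_n\in\Z[x,y,z]$ be the polynomials $\sigma_n(F)-\sigma_n(F')$ given by (\ref{hex}) and (\ref{prism}) respectively, with $F$ attached to the left hand side.

\begin{prop}\label{compute}
a) For $n\geq 3$, we have
$$
xy(y-x)\cdot\delta^{(2)}_n=(1-(-1)^n)\,\big((-x)^n+(x-y)^n+y^n\big).
$$

b) Put $D=xyz(x-y)(y-z)(z-x)$ and
\begin{multline*}
G_n=x(y-z)\big(x^n+(y-z)^n\big)+y(z-x)\big(y^n+(z-x)^n\big)\\
+z(x-y)\big(z^n+(x-y)^n\big).
\end{multline*}
For $n\geq 4$, we have $D\cdot\delta^{(3)}_n=G_n$ if $n$ is even, and $D\cdot\delta^{(3)}_n\equiv G_n \pmod 2$ if $n$ is odd.
\end{prop}

\begin{proof}
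a) The only terms in Proposition \ref{localize} come from the two triangles, at the corner $u=0$. Their weights are $(-x,x-y,y)$ and $(x,y-x,-y)$.

b) We begin with the corners $u\neq 0$, where the face is a triangle. Each ray in $M_\R$ meets the boundary of $\square$ once. So a tetrahedron has one such corner for each facet, on the inner normal ray, and a triangle has two, on opposite rays.

Consider the twelve facets of $\theta_0,\theta_1,\theta_2$. Each of $\tau_1$, $\tau_2$ occurs among them twice, with opposite inner normals. The two ends of $\Pi$ are translates of $\tau_0$, again with opposite inner normals. These six facets cancel the terms $\lambda_n(\tau_0)+\lambda_n(\tau_1)+\lambda_n(\tau_2)$. The other six facets are the halves of the three parallelograms on the boundary of $\Pi$. The two halves of one parallelogram have the same corner, and each is a translate of the negative of the other. Their weights thus have the form $(\alpha,\beta,\gamma,\varepsilon)$ and $(-\alpha,-\beta,-\gamma,\varepsilon)$. Together they contribute
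$$
(1-(-1)^n)\,\frac{\alpha^n+\beta^n+\gamma^n}{\alpha\beta\gamma\varepsilon}.
$$
This is zero for even $n$. All weights are primitive, so our identities hold in the localization of $\Z[x,y,z]$ at the prime ideal $(2)$. In that ring, this contribution is divisible by $2$ for every $n$.

It remains to consider $u=0$. The weights of $\theta_0$, $\theta_1$, $\theta_2$ there are
$$
(-z,\,z-x,\,x-y,\,y),\quad (-x,\,x-z,\,z-y,\,y),\quad (-x,\,x-y,\,y-z,\,z).
$$
Let $\Sigma$ be the sum of the $n$-th powers of the six factors of $D$. If $n$ is even, or if we work modulo $2$, we find
\begin{align*}
D\cdot\lambda_n(\theta_0,0)&=-x(y-z)\,\big(\Sigma-x^n-(y-z)^n\big),\\
D\cdot\lambda_n(\theta_1,0)&=-z(x-y)\,\big(\Sigma-z^n-(x-y)^n\big),\\
D\cdot\lambda_n(\theta_2,0)&=-y(z-x)\,\big(\Sigma-y^n-(z-x)^n\big).
\end{align*}
Since $x(y-z)+y(z-x)+z(x-y)=0$, the sum of these is $G_n$.
\end{proof}

For example, $\delta^{(2)}_3=6=\mu_3\mu_2$ and $\delta^{(3)}_4=-10=-\mu_4\mu_3$. For general $n$ we use the following elementary fact.

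\begin{lemma}\label{gcd}
For $n\geq 3$, the integer $g_n=\gcd\{\binom{n+1}{i}: 2\leq i\leq n-1\}$ divides $\mu_n\mu_{n-1}$.
\end{lemma}

\begin{proof}
By (\ref{mu}), $\gcd(g_n,n+1)=\mu_n$. Pascal's rule gives $\binom ni\equiv\pm n$ modulo $g_n$ for $1\leq i\leq n-1$, so $\gcd(g_n,n)$ divides $\mu_{n-1}$. Finally, $g_n$ divides $n(n+1)$, and therefore divides $\gcd(g_n,n)\cdot\gcd(g_n,n+1)$.
\end{proof}

\subsection{} By a {\sl pair} of dimension $n$, we mean two smoothings $\X$, $\X'$ of an $n$-dimensional projective variety $X_0$ with Gorenstein canonical singularities, which carry relatively ample line bundles that agree on $X_0$. We do not assume that $K_{X_0}$ is ample. Let $I_n\subset\LL_n$ be the subgroup generated by the differences $[X]-[X']$ of all pairs, and set $I=\oplus_nI_n$.

\begin{thm}\label{IJ}
We have $I=J$.
\end{thm}

\begin{proof}
The product of a pair with a smooth projective variety is a pair, so $I$ is an ideal. For a pair, the relative canonical sheaves are invertible, so $P_X(m)=\chi(X_0,K_{X_0}^{\otimes m})=P_{X'}(m)$. Thus $I\subset J$. Write $s_n(I_n)=d_n\Z$. By Proposition \ref{generate}, it is enough to show that $d_n$ divides $\mu_n\mu_{n-1}$ for all $n\geq 3$.

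Let $\F$, $\F'$ be the families attached to (\ref{hex}) or (\ref{prism}), and suppose $n\geq r+1$. Let $B=\PP^{a_1}\times\cdots\times\PP^{a_r}$ with $\sum a_i=n-r-1$. Let $E\to B$ be the $T$-torsor for which the $i$-th coordinate character gives the bundle $\OO(1)$ of the $i$-th factor. This torsor is Zariski locally trivial. By Proposition \ref{smooth}, the families
$$
\X=E\times^T\F,\qquad \X'=E\times^T\F'
$$
form a pair of dimension $n$. (The required line bundles come from those on $\F$, $\F'$, after twisting by a sufficiently ample bundle on $B$.) Since $n>\dim B$, we have $s_n(T_X)=s_n(T_{X/B})$. The push-forward of this class to $B$ is the polynomial $\sigma_n(F)$ evaluated at the hyperplane classes. Therefore $s_n([X]-[X'])$ is the coefficient in $\delta^{(r)}_n$ of the monomial with exponents $a_1,\ldots,a_r$.

It follows that $d_n$ divides every coefficient of $\delta^{(2)}_n$ and, for $n\geq 4$, of $\delta^{(3)}_n$. Hence it divides every coefficient of their multiples. Observe that, for $2\leq i\leq n-1$, the monomial $x^iy^{n+1-i}z$ occurs in $G_n$ only through the term $z(x-y)^{n+1}$. Its coefficient is $\pm\binom{n+1}{i}$.

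Suppose that $n$ is even. Then $d_n$ divides $g_n$ by Proposition \ref{compute} (b), and Lemma \ref{gcd} applies.

Suppose that $n$ is odd. The coefficients of $(x-y)^n-x^n+y^n$ have greatest common divisor $\mu_{n-1}$. So $d_n$ divides $2\mu_{n-1}$ by Proposition \ref{compute} (a). This suffices when $n+1$ is a power of $2$. Otherwise $n\geq 5$, $\mu_n=1$, and $\mu_{n-1}$ is odd. Then $g_n$ is odd by Lemma \ref{gcd}, so $G_n$ has an odd coefficient. By Proposition \ref{compute} (b), $d_n$ is odd. Therefore $d_n$ divides $\mu_{n-1}$.
\end{proof}

\section{Conclusion of the proof}\label{last}

\subsection{} Let $Z$ be a smooth projective variety of dimension $n+c$, with line bundles $L_1,\ldots,L_c$. Denote by $[Z;L_\bullet]\in\LL_n$ the class of a submanifold dual to $L_1\oplus\cdots\oplus L_c$. For a polynomial $f$ of degree $n$ in the Chern classes, its Chern number is
\begin{equation}\label{virtual}
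\int_Z f\Big([T_Z]-\sum_i[L_i]\Big)\cdot c_1(L_1)\cdots c_1(L_c).
\end{equation}

\begin{prop}\label{cut}
Let $n,c\geq 1$. Let $Z_0$ be a projective variety of dimension $n+c$ with Gorenstein canonical singularities, and let $Z^{(0)},\ldots,Z^{(k)}$ be smoothings of $Z_0$. Let $A,L_1,\ldots,L_c$ be line bundles on $Z_0$, with $A$ ample, and suppose that they have been extended over each of the smoothings. Then, for every $N\geq 2$, there is a Gorenstein canonical model $X_0$ of dimension $n$ with smoothings $X^{(0)},\ldots,X^{(k)}$ such that
$$
\cl(X^{(j)})\equiv\big(\Hod(Z^{(j)}),\,[Z^{(j)};L_\bullet]\big)\pmod{NV_n}
$$
for all $j$.
\end{prop}

\begin{proof}
Put $L_i(m)=L_i\otimes A^{\otimes m}$. By (\ref{virtual}), the class $[Z^{(j)};L_\bullet(m)]$ is a polynomial in $m$ with coefficients in $\LL_n\otimes\Q$. So, for sufficiently divisible $m$, it is congruent to $[Z^{(j)};L_\bullet]$ modulo $N\LL_n$. Choose such an $m$ so large that the $L_i(m)$ are very ample and have no higher cohomology on $Z_0$, and that $K_{Z_0}\otimes\bigotimes_iL_i(m)$ is ample.

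Let $X_0\subset Z_0$ be the zero scheme of a general section $e_0$ of $\oplus_iL_i(m)$. By Bertini's theorem ([KM, Lemma 5.17]) and adjunction, $X_0$ is a Gorenstein canonical model of dimension $n$.

Now fix $j$. After shrinking the base $C$ of the $j$-th smoothing, we can assume that $C$ is affine, that the $L_i(m)$ are very ample on all fibers, and that the sections of $\oplus_iL_i(m)$ on the fibers form a trivial vector bundle over $C$. Choose a point of $C-\{0\}$ and, on the fiber over it, a section $e_1$ transverse to zero. There is a section of our vector bundle that passes through both $e_0$ and $e_1$. Its zero scheme is flat over a neighborhood of $0$, because $e_0$ is a regular section. Its general fiber is smooth, by the choice of $e_1$. After shrinking $C$ again, we obtain a smoothing $X^{(j)}$ of $X_0$ with $[X^{(j)}]=[Z^{(j)};L_\bullet(m)]$. By the Lefschetz hyperplane theorem, $\Hod(X^{(j)})=\Hod(Z^{(j)})$ in $\Hh_n$.
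\end{proof}

\subsection{}\label{partb} We now prove Theorem \ref{main} (b). By Theorem \ref{IJ}, there are pairs $(X_a,X'_a)$ of dimension $n$, for $a=1,\ldots,k$, whose differences $y_a=[X_a]-[X'_a]$ generate $J_n$. We can assume $k\geq 2$.

For each $a$, choose a smooth point of the central fiber. After a base change, both families have a section through this point, and we blow up these sections. The result is a pair $(\tilde X_a,\tilde X'_a)$. The ideal sheaves of the exceptional divisors are line bundles that agree on the central fiber; let $e_a$ denote their first Chern class.

For the blow-up $\pi:\tilde X\to X$ of a point, we have $c_i(\tilde X)=\pi^*c_i(X)+\gamma_ie^i$, where the integers $\gamma_i$ depend only on $n$ and $i$. We also have $e\cdot\pi^*c_i(X)=0$ for $i>0$, and $\int e^n=-1$. Hence, for every polynomial $f$ in the Chern classes and one more variable,
\begin{equation}\label{blow}
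\int_{\tilde X_a}f(c,e_a)-\int_{\tilde X'_a}f(c,e_a)=\int_{X_a}f(c,0)-\int_{X'_a}f(c,0).
\end{equation}

Let $Z_0$ be the product of the central fibers of the pairs $(\tilde X_a,\tilde X'_a)$. It has Gorenstein canonical singularities. It has the smoothing $Z^{(0)}=\prod_b\tilde X_b$, and the smoothings $Z^{(a)}$ in which the factor $\tilde X_a$ is replaced by $\tilde X'_a$. Some ample line bundle on $Z_0$ extends over all of them. For $L_\bullet$, take the line bundles with Chern classes $e_b+e_{b+1}$, $1\leq b<k$, each repeated $n$ times. Thus $c=n(k-1)$.

By (\ref{blow}), a Chern number of $[Z^{(0)};L_\bullet]-[Z^{(a)};L_\bullet]$ is computed by setting $e_a=0$ in (\ref{virtual}) and integrating over $y_a\times\prod_{b\neq a}\tilde X_b$. Multiply the factors starting from those adjacent to $a$, and use $e_b^{n+1}=0$. This gives
$$
\prod_{b=1}^{k-1}(e_b+e_{b+1})^n\Big|_{e_a=0}=\prod_{b\neq a}e_b^n ,
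$$
which is $(-1)^{k-1}$ times the class of a point of $\prod_{b\neq a}\tilde X_b$. We conclude that
$$
[Z^{(0)};L_\bullet]-[Z^{(a)};L_\bullet]=(-1)^{k-1}y_a .
$$

Proposition \ref{cut} now provides a Gorenstein canonical model $X_0$ with smoothings such that $[X^{(0)}]-[X^{(a)}]\equiv\pm y_a$ modulo $N\LL_n$. Both sides lie in $J_n$, and $\LL_n/J_n$ is torsion-free, so the congruence holds modulo $NJ_n$. The differences therefore generate $J_n/NJ_n$. Since $J_n$ is finitely generated, they generate a subgroup of finite index prime to $N$.

\subsection{} It remains to prove Theorem \ref{main} (a). Let $\Gamma\subset R_n$ be the subgroup generated by the differences in the statement, and fix $N\geq 2$.

Let $F$, $F'$ be the threefolds attached to (\ref{hex}). The components of their $T$-fixed loci are points and projective lines. By [BB], they have $h^{p,q}=0$ for $p\neq q$. The proof of Proposition \ref{localize} shows that the fixed locus of $F$ has the same number of lines as that of $F'$, and two more isolated points. So the Euler numbers differ by $2$, and Poincar\'e duality gives
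$$
\Hod(F)-\Hod(F')=\xi\eta\,(1+\xi\eta).
$$
Let $Y$ be a smooth projective variety of dimension $n-2$. Apply Proposition \ref{cut} to the pair $(F\times Y,F'\times Y)$, with $c=1$ and $L_1$ trivial. The classes $[Z;L_1]$ are then zero, and we obtain
\begin{equation}\label{hodge}
\big(\xi\eta\,(1+\xi\eta)\,\Hod(Y),\ 0\big)\in\Gamma+NV_n .
\end{equation}
As in [KS], we use an elliptic curve $Y_1$ and the identities
$$
\Hod(Y_1)-\Hod(\PP^1)=\xi+\eta,\qquad \Hod(\PP^1\times\PP^1)-\Hod(\PP^2)=\xi\eta .
$$
They show that, for $i+2j\leq n-2$, the polynomial
$$
(\xi+\eta)^i(\xi\eta)^j(1+\xi\eta)^{n-2-i-2j}
$$
is an integral combination of Hodge polynomials of varieties of dimension $n-2$. After multiplication by $\xi\eta(1+\xi\eta)$, its term of lowest degree is $(\xi+\eta)^i(\xi\eta)^{j+1}$. Those of these terms that have degree $<n$ form a basis of $\xi\eta\,\Hh_n$. Hence (\ref{hodge}) implies
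$$
\xi\eta\,\Hh_n\oplus 0\ \subset\ \Gamma+NV_n .
$$
By \S \ref{partb}, the projection of $\Gamma$ to $J_n/NJ_n$ is surjective. Therefore $R_n\subset\Gamma+NV_n$. Since $V_n/R_n$ is torsion-free, this gives $R_n=\Gamma+NR_n$. The finitely generated group $R_n/\Gamma$ is thus divisible by every $N$, so it is zero. This finishes the proof of Theorem \ref{main}. \qed

\begin{Remark}
Singularities that are not local complete intersections cannot be avoided in Theorem \ref{main}. If $X_0$ is a local complete intersection, its virtual tangent bundle extends over every smoothing, so all smoothings have the same Chern numbers. Gorenstein terminal threefolds have hypersurface singularities ([KM, \S 5.3]). Hence, for $n=3$, the word ``canonical'' cannot be replaced by ``terminal''. We do not determine the invariants of smoothings of terminal varieties in higher dimensions.
\end{Remark}

\end{document}
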